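# Classification of integrable coupled Heisenberg chains

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> We determine all $SU(2)$-invariant zigzag ladders of two unbroken spin-$\frac12$ chains which have a local conserved charge besides energy and total spin. The two- and three-spin couplings may depend arbitrarily on position. Apart from decoupled chains, the only such models are those generated by the rational six-vertex model with alternating inhomogeneities, and a limit of them. For $k\ge3$ connected Heisenberg chains we prove that two- and three-spin interactions within $k+1$ consecutive sites never allow an infinite family of local charges. Both results follow from the scattering of two magnons at infinite energy.

PACS numbers: 75.10.Jm, 02.30.Ik, 05.30.-d

---

Quantum spin chains solved by the Bethe Ansatz have infinitely many local conservation laws. A coupling between several chains is expected to destroy these laws unless it is finely tuned. The Yang–Baxter equation supplies examples of such tuned couplings, but it does not tell whether there are others.

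Starting from a four-dimensional representation of the Yangian $Y(sl_2)$, Frahm and Rödenbeck [1] obtained a one-parameter family of integrable zigzag ladders with exchange and three-spin terms. Closely related constructions are due to de Vega and Woynarovich [2] and to Popkov and Zvyagin [3]. For $k$ chains further multi-spin terms appear, and it was suggested in [1] that some of them can be removed by adjusting the free parameters.

We place spins $\frac12$ on $\mathbb Z$, call the sites $n\equiv j \pmod k$ *chain $j$*, and allow every Hermitian $SU(2)$-invariant interaction of two or three spins within $k+1$ consecutive sites:
$$
\mathcal H=\sum_{x<y\le x+k}J_{xy}\,(P_{xy}-1)+\sum_{x<y<z\le x+k}K_{xyz}\,\chi_{xyz}. \tag{1}
$$
Here $P_{xy}=2\vec S_x\cdot\vec S_y+\frac12$ and $\chi_{xyz}=i[P_{xy},P_{yz}]=4\,\vec S_x\cdot(\vec S_y\times\vec S_z)$. The couplings are arbitrary real numbers. For those of longest range we write
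$$
b_n=J_{n,n+k},\qquad c_{n,s}=K_{n,n+s,n+k},\qquad c_n=\sum_{s=1}^{k-1}c_{n,s},\qquad t_n=b_n+ic_n . \tag{2}
$$
Throughout, the chains are *unbroken*: $t_n\neq0$ for all $n$. For $k=2$ the only other couplings are $a_n=J_{n,n+1}$, and (1) is the general $SU(2)$-invariant chain with three-site interactions.

A *local charge* is a formal sum $Q=\sum_nQ_n$ commuting with $\mathcal H$, where $Q_n$ acts on the sites $n,\dots,n+R-1$ and $R$ does not depend on $n$. Additive constants are ignored, and neither periodicity nor boundedness is required. Linear combinations of $\mathcal H$ and the components of the total spin are called trivial.

The first rigorous proof that a spin chain lacks nontrivial local charges is due to Shiraishi [4]. His method has been applied to the Heisenberg chain with next-nearest-neighbour exchange [5], to all translation- and inversion-invariant zigzag chains with two-spin terms, including anisotropic ones [6], and to uniform ladders [7]. Tests for translation-invariant chains were given in [8,9]. Gombor and Pozsgay [10] searched for translation-invariant three-site models using a conjectured form of the first higher charge. To our knowledge the models (1) have not been classified, even for $k=2$ and couplings of period two.

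The purpose of this letter is to prove the following two statements.

**(I)** *For $k=2$ the Hamiltonian (1) has a nontrivial local charge if and only if one of the following holds for all $n$:*
$$
\begin{aligned}
&\text{(A)}\quad a_n=c_n=0;\\
&\text{(B)}\quad b_{n+2}=b_n,\quad c_n=(-1)^n\gamma\,b_n,\quad a_n=\gamma^2(b_0+b_1)\quad\text{with real }\gamma\ne0;\\
&\text{(C)}\quad b_n=0,\quad a_n=a,\quad c_n=c .
\end{aligned} \tag{3}
$$

**(II)** *Let $k\ge3$, let $b_n\ne0$ for all $n$, and suppose that the bonds with $J_{xy}\neq0$ connect all sites. Then the local charges form at most $2k+1$ multiplets of $SU(2)$. If all $K_{xyz}$ vanish, every local charge is trivial.*

Under the hypotheses of (II), integrability therefore requires terms with at least four spins or of longer range, however the parameters are adjusted. A charge on a ring of at least $2(R+k)$ sites can be continued periodically to $\mathbb Z$, so the restrictions also hold for finite rings, including disordered ones.

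The models in (3) are known; the new statement is that the list is complete. In (A) the chains are decoupled and their energies are separately conserved. In (B) one has $\mathcal H=b_0\mathcal H_0+b_1\mathcal H_1$ with
$$
\mathcal H_j=\sum_{n\equiv j}\left[\gamma^2(P_{n,n+1}+P_{n+1,n+2})+P_{n,n+2}+(-1)^j\gamma\,\chi_{n,n+1,n+2}\right]. \tag{4}
$$
Up to normalization these are the logarithmic derivatives of the alternating six-vertex transfer matrix at its two inhomogeneities ($Q_1^\pm$ of [11], with $\delta=-1/\gamma$). They commute with each other and with all higher logarithmic derivatives. The ladder of [1] is the case $b_0=b_1$, $\gamma=-1/\kappa$. In (C), a limit of (B) for $\gamma\to\infty$, $\mathcal H$ is a combination of the Heisenberg Hamiltonian and its conserved energy current [12,13]. This gives the "if" part of (I).

For the converse we combine two classical ideas: higher charges restrict scattering [14,15], and commuting difference operators can be studied through their formal eigenfunctions at infinite eigenvalue [16].

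We begin with a reduction to one magnon. Every local charge lies in a finite sum of multiplets of charges with integer spin, and each multiplet has one component commuting with $S^z$. The adjoint of a charge is a charge. Hence it suffices to study Hermitian $Q$ commuting with $S^z$. We normalize their terms to annihilate $|\!\uparrow\uparrow\cdots\rangle$. Then $\mathcal H$ and $Q$ act on arbitrary functions of the positions of $m$ overturned spins. For $m=1$ they are commuting Hermitian band matrices $h$ and $q$. The bandwidth of $h$ is $k$, with $h_{n,n+k}=t_n$ and $\operatorname{Re}h_{xy}=J_{xy}$ for $x<y$.

*The matrix $q$ determines $Q$.* Suppose $q=0$ but $Q\ne0$. Expand $Q$ in products $S^-_{x_1}\cdots S^-_{x_m}S^+_{y_1}\cdots S^+_{y_m}$ and let $m\ge2$ be the lowest order present. An $m$-magnon matrix element $Q(X,Y)$ then vanishes unless $X\cup Y$ fits into $R$ consecutive sites. Choose a nonzero element for which $X=\{x_1<\dots<x_m\}$ has the largest possible diameter and, for this $Y$ and this diameter, the smallest $x_1$. Replace $x_1$ by $x_1-k$ to obtain $X'$. Then $(Q\mathcal H)(X',Y)=0$. A term of $\mathcal H$ can lower the diameter of $X'$ by $k$ only by moving the first magnon $k$ sites to the right or the last one $k$ sites to the left. The second move does not contribute, by the choice of $x_1$. Thus $(\mathcal HQ)(X',Y)=t_{x_1-k}\,Q(X,Y)\neq0$, a contradiction.

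A nontrivial charge therefore has $q\notin\operatorname{span}(1,h)$. We denote the bandwidth of $q$ by $r$.

Next we construct magnons of large energy $E=\epsilon^{-k}$, where $\epsilon$ is a formal variable. With $f(n)=\epsilon^{-n}F(n)$ the equation $hf=Ef$ reads
$$
F(n)-t_nF(n+k)=\sum_{s=-k}^{k-1}\epsilon^{k-s}h_{n,n+s}F(n+s). \tag{5}
$$
Solving order by order gives exactly one solution in power series for any prescribed $F(0),\dots,F(k-1)$. Let $f_j(n;\epsilon)$ be the solution with $F(l)=\delta_{jl}$ for $0\le l<k$. At $\epsilon=0$ its $F(n)$ vanishes off chain $j$, and on chain $j$ it equals a number $\varphi_n\ne0$ with $\varphi_n=t_n\varphi_{n+k}$. Since $\epsilon^rqf_j$ is a solution of the same type,
$$
\epsilon^rqf_j=\sum_lf_l\,A_{lj}(\epsilon),\qquad A=A_0+\epsilon A_1+\dots \tag{6}
$$
Comparing leading terms shows that $A_0\ne0$ and that $(A_0)_{lj}=0$ unless $j\equiv l+r$. If $k$ divides $r$ we write $A_0=\operatorname{diag}(g_j)$. For $n$ on chain $j$ one then has $q_{nn}=g_j$ if $r=0$, and $q_{n,n+k}=g_jt_n$ if $r=k$.

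In the presence of a second magnon, the fast one has the operator-valued energy $E-h=\hat\epsilon^{-k}$, where $\hat\epsilon=\epsilon(1-\epsilon^kh)^{-1/k}$. Let $v=(v_0,\dots,v_{k-1})$ be functions on $\mathbb Z$ with values in power series, and define
$$
W[v](x|y)=\sum_l\big(f_l(y;\hat\epsilon)\,v_l\big)(x)=\epsilon^{-y}\big(\varphi_y\,v_j(x)+O(\epsilon)\big),\qquad y\equiv j . \tag{7}
$$
Each order in $\epsilon$ involves only a polynomial in $h$, so no question of convergence arises. Let a subscript indicate the variable on which a matrix acts. Then $(h_x+h_y)W[v]=EW[v]$, and by (6) and $[q,h]=0$,
$$
\begin{aligned}
&\epsilon^r(q_x+q_y)W[v]=W[\mathcal Qv],\\
&\mathcal Q=\epsilon^r\big(\hat\epsilon^{-r}A(\hat\epsilon)+q\big)=A(\epsilon)+\epsilon^rq-\frac rk\,\epsilon^kA_0h+O(\epsilon^{k+1}).
\end{aligned} \tag{8}
$$

For the two-magnon wave function we make the Ansatz
$$
\psi(x,y)=W[v](x|y)+W[w](y|x). \tag{9}
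$$
It is defined for all $x,y$, while $\mathcal H$ and $Q$ act on its restriction to $x<y$. The Schrödinger equation $\mathcal H\psi=E\psi$ is equivalent to $(h_x+h_y-\mathcal H)\psi=0$. This difference comes only from terms of (1) which contain both magnons or carry one past the other, so it vanishes for $y-x>k$. To evaluate it otherwise, note that $\chi_{xyz}=i(C-C^{-1})$, where $C$ moves magnons as $x\to y\to z\to x$. With $m=n+k$, the conditions at $(n,m)$ and at $(n,n+s)$, $0<s<k$, are
$$
t_n\psi(m,m)+\bar t_n\psi(n,n)-2b_n\psi(n,m)+2i\sum_sc_{n,s}\big[\psi(n,n+s)-\psi(n+s,m)\big]=0, \tag{10}
$$
$$
t_n\big[\psi(m,n+s)-\psi(n+s,m)\big]+2ic_{n,s}\big[\psi(n+s,m)-\psi(n,m)\big]+\dots=0 . \tag{11}
$$
In the terms omitted from (11), both arguments of $\psi$ are smaller than $m$.

By (7), only terms with an argument $m$ contribute at the leading order $\epsilon^{-m}$. For $n\equiv j$, Eqs. (10) and (11) therefore express $w_j(n+1),\dots,w_j(n+k)$ through $v_j$, up to $\epsilon$ times an expression linear in $v$ and $w$. Every value of every $w_j$ is obtained exactly once in this way. Hence there is a unique solution, and it has the form
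$$
w=\Omega v,\qquad \Omega=\operatorname{diag}(U_j)+\epsilon\,\Omega_1+\dots,\qquad U_j=2\Gamma_j-1 . \tag{12}
$$
To write down $\Gamma_j$, partition $\mathbb Z$ in two ways into ordered blocks, $I_n=(n,n+1,\dots,n+k-1)$ and $\tilde I_n=(n+k,n+1,\dots,n+k-1)$, with $n\equiv j$. The leading terms of (10) and (11) give
$$
(\Gamma_ju)|_{\tilde I_n}=B_n\,u|_{I_n},\qquad B_n=1-\frac{i}{t_n}L_n,\qquad L_n=\sum_sc_{n,s}(e_0-e_s)(e_0-e_s)^T, \tag{13}
$$
where $e_0,\dots,e_{k-1}$ is the standard basis of $\mathbb C^k$.

The existence of the charge implies
$$
[\Omega,\mathcal Q]=0. \tag{14}
$$
To see this, take $w=\Omega v$ and let $\psi'$ be the function (9) built from $\mathcal Qv$ and $\mathcal Qw$. By (8) and the finite range of $Q$, the difference $\Delta=\epsilon^rQ\psi-\psi'$ vanishes for large $y-x$. It satisfies $\Delta(x,y)=O(\epsilon^{-y-R})$, and $(\mathcal H-E)\Delta=0$ for $y-x>k$. Suppose that $d\ge1$ is the largest distance at which $\Delta\ne0$. The equation at $(x,x+d+k)$ reduces to
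$$
t_x\,\Delta(x+k,x+k+d)+\bar t_{x+d}\,\Delta(x,x+d)=0 .
$$
So the order in $\epsilon$ of $\Delta(x,x+d)$ is unchanged under $x\to x-k$. This contradicts the bound on $\Delta$ as $x\to-\infty$. Thus $\Delta=0$ and $\psi'$ solves the Schrödinger equation. Uniqueness in (12) gives $\mathcal Qw=\Omega\mathcal Qv$, which is (14).

From (14) we obtain a criterion that holds for charges of any range. *If the $\Gamma_j$ are pairwise distinct, then $k$ divides $r$, and for every $j$*
$$
[\Gamma_j,q]=0\ \ (r=0),\qquad[\Gamma_j,q-g_jh]=0\ \ (r=k),\qquad g_j[\Gamma_j,h]=0\ \ (r>k). \tag{15}
$$
For $r=0$ this is the lowest order of (14). For $r>0$ the lowest order is $(U_l-U_j)(A_0)_{lj}=0$. Hence $A_0$ is diagonal, $k$ divides $r$, and
$$
\mathcal Q=A+\epsilon^k\operatorname{diag}(Z_j)+O(\epsilon^{k+1}),\qquad Z_j=\delta_{rk}\,q-\frac rk\,g_jh .
$$
Conjugating $\Omega$ and $\mathcal Q$ by a numerical matrix $1+O(\epsilon)$ changes neither $U_j$ nor $Z_j$. Suppose the off-diagonal entries of $A$ are $O(\epsilon^m)$ with $1\le m<k$, and let $l\ne j$. If $A_{ll}-A_{jj}$ has order $\nu<m$, a conjugation by $1+\text{const}\cdot\epsilon^{m-\nu}e_le_j^T$ removes the term of order $m$ from $A_{lj}$ and changes the other entries only at higher order. If $A_{ll}-A_{jj}=O(\epsilon^m)$, the $(l,j)$ entry of (14) gives $(U_l-U_j)A_{lj}=O(\epsilon^{m+1})$, so this term is already absent. By induction the off-diagonal entries can be made $O(\epsilon^k)$. The $(j,j)$ entry of (14) at order $\epsilon^k$ is then $[U_j,Z_j]=0$, which proves (15).

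The only entries of $\Gamma_j$ at distance $k$ from the diagonal are $(\Gamma_j)_{n+k,n}=b_n/t_n$ with $n\equiv j$. The criterion therefore applies under the hypotheses of (II), and for $k=2$ unless all $b_n$ vanish.

To use it, let $X$ be a Hermitian matrix of bandwidth at most $k$ commuting with $\Gamma_j$. Fix $n\equiv j$, drop this index, and mark quantities belonging to $n+k$ by a prime. Let $D,\tilde D,T,\tilde T$ be the submatrices of $X$ on $I_n\times I_n$, $\tilde I_n\times\tilde I_n$, $I_n\times I_{n+k}$ and $\tilde I_n\times\tilde I_{n+k}$. Then
$$
BD=\tilde DB,\qquad BT=\tilde TB' . \tag{16}
$$

We now prove (I). For $k=2$ the matrix $B=\beta+\eta\,\sigma^x$, with $\beta=b_n/t_n$ and $\eta=ic_n/t_n=1-\beta$, is unitary, and so is $\Gamma_j$. Take $j=0$, so that $n$ is even, and put $\tau_m=X_{m,m+2}$, $\alpha_m=X_{m,m+1}$. The four entries of the second equation (16) are
$$
\begin{aligned}
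\tau_{n+1}(\beta-\beta')&=0, &\text{(17a)}\\
\eta\tau_n+\beta\alpha_{n+1}&=\eta'\tau_{n+1}, &\text{(17b)}\\
\eta'\tau_{n+2}+\beta'\alpha_{n+2}&=\eta\tau_{n+1}, &\text{(17c)}\\
\beta\tau_n+\eta\alpha_{n+1}&=\beta'\tau_{n+2}+\eta'\alpha_{n+2}.\qquad &\text{(17d)}
\end{aligned}
$$
Since $B$ commutes with $\sigma^x$, the first equation gives $\operatorname{tr}\sigma^xD=\operatorname{tr}\sigma^x\tilde D$, that is
$$
\operatorname{Re}\alpha_n=\operatorname{Re}\alpha_{n+1}. \tag{17e}
$$

*If $h$ commutes with $\Gamma_0$ or $\Gamma_1$, the couplings are of the form (3).* The list (3) is invariant under $n\to n+1$, so we may take $\Gamma_0$. For $X=h$ we have $\tau_m=t_m$ and $\alpha_m=a_m-i(c_{m-1}+c_m)$. By (17a), $\beta$ is the same for all even $n$. If $\beta=0$, then $\Gamma_0$ is the shift by one site, $h$ is translation invariant, and (C) holds. Otherwise $\gamma=c_n/b_n$ is the same for all even $n$, and (17b,c) give
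$$
\alpha_{n+1}=i\gamma(t_{n+1}-t_n),\qquad\alpha_{n+2}=i\gamma(t_{n+1}-t_{n+2}).
$$
Now (17d) becomes $(1+\gamma^2)(t_n-t_{n+2})=0$. Imaginary and real parts of the last two formulas yield $c_{n+1}=-\gamma b_{n+1}$ and $a_{n+1}=a_{n+2}=\gamma^2(b_n+b_{n+1})$. For $\gamma=0$ this is (A). For $\gamma\ne0$, (17e) shows that $a_m$ is constant. Then $b_m$ is constant on the odd sites as well, and (B) holds.

Assume now that a nontrivial charge exists. By subtracting a real multiple of $\mathcal H$ we make $r$ minimal. In particular, for $r=2$ the numbers $g_0,g_1$ are not both real and equal.

Suppose first that some $b_n\ne0$, so that (15) holds. For $r>2$ it gives $[\Gamma_j,h]=0$ for some $j$. The same follows for $r=2$ if some $g_j$ is not real, because the unitary $\Gamma_j$ then commutes with $q-\bar g_jh$ too. For $r=0$ the matrix $q$ is diagonal with $g_0\ne g_1$. Then $[q,h]=0$ gives $a_n=0$ and $[\Gamma_j,q]=0$ gives $c_n=0$, which is (A).

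This leaves $r=2$ with real $g_0\ne g_1$. The Hermitian matrices $X=(q-g_0h)/(g_1-g_0)$ and $V=h-X$ commute with each other, and with $\Gamma_0$ and $\Gamma_1$ respectively. We have $X_{m,m+2}=t_m$ for odd $m$ and $X_{m,m+2}=0$ for even $m$, and conversely for $V$. By (17a,b), $\beta$ is constant and nonzero. Let $\gamma$ be the common value of $c_n/b_n$ for even $n$. The same argument for $V$ gives a common value $\tilde\gamma$ for odd $n$. From (17b,c),
$$
X_{m,m+1}=X_{m+1,m+2}=i\gamma t_m\ \ (m\text{ odd}),\qquad V_{m,m+1}=V_{m+1,m+2}=i\tilde\gamma t_m\ \ (m\text{ even}).
$$
For even $n$ the $(n,n+3)$ entry of $[V,X]$ is $i(\gamma+\tilde\gamma)t_nt_{n+1}$, so $\tilde\gamma=-\gamma$. It follows that $a_m=\gamma^2(b_{m-1}+b_m)$. Eq. (17e), applied to $X$ and to $V$, gives $\gamma^2b_{m-1}=\gamma^2b_{m+1}$ for all $m$. Again (A) or (B) holds.

Suppose next that all $b_n$ vanish. Then $\Gamma_0=\Gamma_1=\Gamma$ with $(\Gamma u)(n)=u(n-1)$, and we work with (14) directly. For $r=0$ it gives $[\Gamma,q]=0$, so $q$ would be a multiple of the identity. For $r\ge1$ the matrix $A_0$ is diagonal or off-diagonal, and there are three cases.

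(i) *$A_0$ has distinct eigenvalues.* Then $A$ can be diagonalized over the power series, which does not change the leading term of $\Omega$. For $r\ge2$ the diagonal entries of (14) at order $\epsilon^2$ give $[\Gamma,\delta_{r2}q-\frac r2gh]=0$ for both eigenvalues $g$. Hence $[\Gamma,h]=0$, and (C) holds. For $r=1$ the order $\epsilon$ gives $[\Gamma,q]=0$. The entries $(n,n+3)$ and $(n,n+2)$ of $[q,h]=0$ then show that $t_n$ and $h_{n,n+1}$ are constant, which is again (C).

(ii) *$r$ is even and $A_0=g\cdot1$.* The trace of (14) over the chain index gives $[\Gamma,\delta_{r2}q-\frac r2gh]=0$ at order $\epsilon^2$. Here $g\neq0$, and $g$ is not real if $r=2$. As before, $[\Gamma,h]=0$ and (C) holds.

(iii) *$r$ is odd and $A_0$ has a single nonzero entry*, say $(A_0)_{01}$. The difference of the diagonal entries of (14) at order $\epsilon$ gives $(\Omega_1)_{10}=0$. On the other hand, for $b_n=0$ Eq. (10) states that
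$$
\psi(n,n)+\psi(n+1,n+1)-2\psi(n,n+1) \tag{18}
$$
does not depend on $n$. Being $O(\epsilon^{-n-1})$ for every $n$, it vanishes. Take $v=(u,0)$ with $u$ independent of $\epsilon$, and $n$ even. In the coefficient of $\epsilon^{-n}$ in (18) the terms containing $f_0(n+1)$ cancel, leaving
$$
\varphi_{n+1}\big((\Omega_1)_{10}u\big)(n+1)=-2\varphi_n\big[u(n-1)-2u(n)+u(n+1)\big].
$$
Thus $(\Omega_1)_{10}\ne0$, and this case does not occur. The proof of (I) is complete.

We turn to (II). Its main step is that *under the hypotheses of (II), $h$ commutes with none of the $\Gamma_j$.* Suppose that $[\Gamma_j,h]=0$. For $X=h$ the submatrices in (16) are
$$
D=\begin{pmatrix}h_{nn}&p^\dagger\\p&D_1\end{pmatrix},\quad
\tilde D=\begin{pmatrix}h_{n+k,n+k}&u^\dagger\\u&D_1\end{pmatrix},\quad
T=\begin{pmatrix}t&0\\u&T_1\end{pmatrix},\quad
\tilde T=\begin{pmatrix}t'&p'^\dagger\\0&T_1\end{pmatrix}, \tag{19}
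$$
with $p_s=h_{n+s,n}$ and $u_s=h_{n+s,n+k}$. Since $h$ also commutes with $\Gamma_j^\dagger$, we have $B^\dagger\tilde D=DB^\dagger$ and $B^\dagger\tilde T=TB'^\dagger$. The real symmetric matrix
$$
Y=B^\dagger B=BB^\dagger=1+\frac{L^2-2cL}{|t|^2}
$$
therefore satisfies
$$
YD=DY,\qquad YT=TY',\qquad Y\tilde T=\tilde TY' . \tag{20}
$$

If at most one of the couplings $c_s\equiv c_{n,s}$ of a block is nonzero, then $Y=1$. Conversely, let $e_0$ be an eigenvector of $Y$. Its eigenvalue is $1$, because $Y$ fixes $\sum_le_l$. The components of $L^2e_0=2cLe_0$ give $c_s(c-c_s)=0$, so at most one $c_s$ is nonzero. Moreover, $T$ is triangular with nonzero diagonal, so all the matrices $Y$ along the chain are similar. Thus either every block has at most one nonzero $c_s$, or $e_0$ is not an eigenvector of $Y$ in any block.

In the first case, call the sites of chain $j$ and the sites $n+s$ with $c_{n,s}\ne0$ *active*. Since $k\ge3$, inactive sites exist. The operator $\Gamma_j$ fixes their unit vectors and preserves the functions supported on active sites. Among the latter it has no nonzero fixed vector of finite support. Indeed, the values $(z_0,z_s)$ of such a vector in its last nonzero block would be mapped by $B$ to $(0,z_s)$. Since $B$ preserves the sum of the components, $z_0=0$, and then $c_sz_s=0$. But every column of $h$ belonging to an inactive site is a fixed vector of finite support. So $h$ does not couple active and inactive sites, contrary to connectedness.

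In the second case put $N=\tilde D-D$. The first equation (16) reads $-i[L,D]=N(t-iL)$. The left side is Hermitian, which forces $N$ to anticommute with $L-c$. If $N\ne0$, its range is $L$-invariant, and by (19) it contains $e_0$ and has dimension one or two. In dimension two $L-c$ is traceless on this range, since it anticommutes with an invertible operator there. In either case $(L-c)^2$ is scalar on the range, so $e_0$ would be an eigenvector of $Y$. Hence $N=0$ and $p=u$ in every block.

Now consider
$$
M=T-\tilde T=\begin{pmatrix}t-t'&-u'^\dagger\\u&0\end{pmatrix},\qquad YM=MY' .
$$
If exactly one of $u,u'$ vanished, the range of $M$ or of $M^\dagger$ would be spanned by $e_0$, which would then be an eigenvector of $Y$ or $Y'$. If all $u$ vanished, chain $j$ would be disconnected. So $u\ne0$ in every block, and the range $\operatorname{span}(e_0,u)$ of $M$ is $Y$-invariant. This means $u=\mu y$ with $\mu\neq0$, where $y=Ye_0-Y_{00}e_0$ is real and nonzero.

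The $(0,0)$ entries of the first two equations (20) show that $\mu$ is real and that $t\,(Y'_{00}-Y_{00})=\mu|y|^2$. Thus $t$ is real, and $c=0$ in every block. The $(0,0)$ entry of $B^\dagger\tilde T=TB'^\dagger$ then gives $t=t'$. Adding this matrix equation to $BT=\tilde TB'$ we find $LM=-ML'$, so $\operatorname{span}(e_0,u)$ contains $Le_0$ and $L^2e_0$. The $s$-components of these vectors are $-c_s$ and $-c_s^2$, and they must be proportional. All nonzero $c_s$ are therefore equal, which contradicts $\sum_sc_s=c=0$. This proves the main step.

By (15), only $r=0$ and $r=k$ remain. For $r=0$ the matrix $q$ is diagonal and commutes with $h$, so by connectedness it is a multiple of the identity. A Hermitian $q$ is thus determined by the $k$ complex numbers $g_j=q_{n,n+k}/t_n$ up to a real constant. Since $q$ determines $Q$, at most $2k+1$ independent charges commute with $S^z$, and there are at most $2k+1$ multiplets.

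Finally let all $K_{xyz}$ vanish, and let $r=k$. Then $\Gamma_j$ shifts chain $j$ and fixes all other sites. The fixed-vector argument above, applied to $q-g_jh$ and to its transpose, gives $q_{xy}=g_jh_{xy}$ whenever exactly one of $x,y$ lies on chain $j$. Two coupled chains therefore have the same $g_j$, and this number is real because $q$ is Hermitian. By connectedness all $g_j$ equal one real number $g$. The bandwidth of $q-gh$ is then less than $k$, hence zero, and $Q$ is trivial. This completes the proof of (II).

Three questions are left open by this analysis.

First, broken chains are not covered, and for them the list (3) is incomplete. The sawtooth chain $\mathcal H_0$ of Eq. (4) is one further example, and integrable impurities in the manner of [17] give non-periodic ones.

Second, we do not know whether any nontrivial charge survives in (II) when three-spin terms are present, nor how many spins must interact at once in an integrable model of $k\ge4$ chains.

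Finally, only charges of finite range have been considered. The derivation of (14) uses this restriction in an essential way, so quasi-local charges require a different argument.
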